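\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\bP}{\beta_2\mathsf{P}}
\newcommand{\WP}{\mathsf{W[P]}}
\newcommand{\size}{\langle A,b\rangle}
\newcommand{\code}[1]{\texttt{#1}}

\begin{document}

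\title{The complexity of listing the bounded faces of a polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the complexity of computing the bounded complex of a polyhedron given by linear inequalities, a problem left open by Herrmann, Joswig and Pfetsch.
  It can be solved in time polynomial in input and output if and only if $\Ptime = \bP$, where $\bP$ is polynomial time with $\bigO(\log^2 N)$ nondeterministic bits.
  Under the exponential time hypothesis, the optimal runtime is $N^{\Theta(\log N)}$ in the combined size~$N$ of input and output.
  We also show that the bounded complex can be computed from the vertex-facet incidences alone in time linear in the number of bounded faces, where the previous bound was quadratic.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{bounded complex} $\B(P)$ of a pointed polyhedron~$P$ is the set of its bounded faces, ordered by inclusion.
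We write~$\varphi$ for its cardinality and fix all further notation in Section~\ref{sec:framework}.
Well-studied examples are
\begin{itemize}
  \item tight spans of finite metric spaces~\cite{Dress},
  \item tropical polytopes~\cite{DS}, and
  \item tight spans of regular subdivisions~\cite{HJ}.
\end{itemize}
In each case, $P$ is given by inequalities, and its unbounded faces may vastly outnumber its bounded ones.

\medskip

K.~Fukuda, T.~M.~Liebling and F.~Margot~\cite{FLM} list \emph{all} faces of~$P$ in polynomial total time, that is, in time polynomial in the size of input and output.
S.~Herrmann, M.~Joswig and M.~E.~Pfetsch~\cite[Section~3.3]{HJP} left open whether this can be done for the bounded faces alone, and showed that it can if~$P$ is simple.
D.~Eppstein and M.~L\"offler~\cite{EL} gave a polynomial algorithm for each fixed dimension of~$\B(P)$.
In the other direction, L.~Khachiyan, E.~Boros, K.~Borys, K.~Elbassioni and V.~Gurvich~\cite{KBBEG} proved that the vertices of a polyhedron cannot be listed in polynomial total time unless $\Ptime=\NP$.
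This does not decide the question, because~$\varphi$ can be exponential in the number of vertices.

\medskip

This paper settles the question.
We prove in Theorem~\ref{thm:main} that
\begin{center}
  \emph{$\B(P)$ can be computed in polynomial total time if and only if $\Ptime=\bP$.}
\end{center}
Here, $\bP$ consists of the problems in~$\NP$ with witnesses of length $\bigO(\log^2 N)$.
The equality $\Ptime=\bP$ would solve $3$-SAT on~$\nu$ variables in time $2^{\bigO(\sqrt{\nu})}$.
The answer is thus negative under a standard assumption, and this assumption is also necessary.
More precisely, deciding whether a list of bounded faces misses a face is $\bP$-complete.
Membership comes from the algorithm in Section~\ref{sec:algorithm}, which builds on~\cite{EL}.
Hardness comes from a polyhedron that is attached to a boolean circuit, see Section~\ref{sec:hardness}.
The same polyhedron shows in Section~\ref{sec:variants} that the quasi-polynomial runtime of the algorithm is optimal under the exponential time hypothesis, that the equivalence persists for tight spans of regular subdivisions, and that computing the dimension of~$\B(P)$ is $\NP$-hard.

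\medskip

Section~\ref{sec:incidences} treats the other input considered in~\cite{HJP}, namely the vertex-facet incidences of~$P$ without any information on the face at infinity.
The algorithm in~\cite[Section~3.2]{HJP} recognizes bounded faces by their M\"obius numbers and is quadratic in~$\varphi$.
We show that a test on intervals of length two suffices, and obtain a runtime linear in~$\varphi$.

\section{Formal framework}
\label{sec:framework}

Let $P=\{x\in\R^D \mid Ax\leq b\}$ be a non-empty pointed polyhedron given by~$m$ rational inequalities, where an equation counts as two inequalities.
We write $[m]=\{1,\dots,m\}$ and denote the \emph{slacks} by $s_i(x)=b_i-A_ix$.
As~$P$ is pointed, the map $x\mapsto(s_1(x),\dots,s_m(x))$ is injective.
For $J\subseteq[m]$ and for a non-empty face~$F$, set
\[
  P_J=\{x\in P\mid s_i(x)=0\text{ for all }i\in J\},\qquad
  T(F)=\{i\in[m]\mid s_i\text{ vanishes on }F\}.
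\]
Then $F=P_{T(F)}$, and the smallest face $F\vee G$ containing two non-empty faces satisfies $T(F\vee G)=T(F)\cap T(G)$.
The empty face belongs to~$\B(P)$ and is counted by~$\varphi$.
All logarithms are to base~$2$.

\medskip

We order the points of~$P$ by letting $x\prec x'$ if the slack vector of~$x$ is lexicographically smaller than that of~$x'$.
Minimizing $s_1,\dots,s_m$ one after the other shows that every non-empty face~$P_J$ has a least point~$w(J)$, and that this point is a vertex.
We fix $\lambda>0$ so small that
\[
  c(x)=\sum_{i=1}^m\lambda^i s_i(x)
\]
orders the finitely many vertices of~$P$ in the same way as~$\prec$.
Since all coefficients are positive, the sets $P\cap\{c\leq\gamma\}$ are bounded.
The following lemma is standard, and we include its short proof.

\begin{lemma}
\label{lem:contractible}
  Let~$Q$ be a face of~$P$, and let $\gamma\in\R$ not be the value of~$c$ at a vertex.
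  If~$Q$ meets $\{c<\gamma\}$, then the faces of~$Q$ contained in $\{c<\gamma\}$ form a contractible polytopal complex.
  In particular, $\B(Q)$ is contractible for every non-empty face~$Q$.
\end{lemma}

\begin{proof}
  Call a face~$F$ of~$Q$ \emph{crossing} if it meets $\{c=\gamma\}$.
  Then~$c$ takes values on both sides of~$\gamma$ on~$F$, since otherwise $F\cap\{c=\gamma\}$ would be a non-empty face and would contain a vertex.
  The faces of the polytope $Q\cap\{c\leq\gamma\}$ are therefore the faces of~$Q$ contained in $\{c<\gamma\}$, together with
  \[
    F^-=F\cap\{c\leq\gamma\}\quad\text{and its facet}\quad F^0=F\cap\{c=\gamma\}
  \]
  for every crossing face~$F$.
  Apart from~$F^-$, the faces properly containing~$F^0$ are the faces~$G^0$ and~$G^-$ with $G\supsetneq F$.
  Removing the pairs $(F^0,F^-)$ by decreasing dimension is thus a sequence of elementary collapses from a polytope to the complex in question.
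  For the last claim, choose~$\gamma$ above the values of~$c$ at all vertices.
\end{proof}

\subsection{Encodings and complexity classes}

Denote by~$\size$ the encoding length of the inequalities.
A non-empty face~$F$ is encoded by~$T(F)$.
Linear programming allows us, in time polynomial in~$\size$,
\begin{itemize}
  \item to decide whether~$P_J$ is empty and whether it is bounded,
  \item to compute $T(P_J)$ and the dimension of~$P_J$, and
  \item to compute~$w(J)$.
\end{itemize}
An algorithm computing~$\B(P)$ runs in \emph{polynomial total time} if its runtime is polynomial in $N=\size+\varphi$.
It does not matter whether we ask for the list of faces or for the Hasse diagram, as the cover relations can be read off from the sets~$T(F)$ and the dimensions.

\medskip

The following class goes back to C.~M.~R.~Kintala and P.~C.~Fischer~\cite{KF}, see also~\cite{DT}.

\begin{definition}
\label{def:beta}
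  A language~$\Lambda$ belongs to~$\bP$ if there are a positive integer~$\kappa$ and a predicate~$R$ computable in polynomial time such that
  \[
    \omega\in\Lambda\quad\Longleftrightarrow\quad R(\omega,\alpha)\text{ holds for some }\alpha\in\{0,1\}^{\kappa r^2},
    \qquad\text{where }r=\lceil\log(|\omega|+2)\rceil.
  \]
\end{definition}

The \emph{exponential time hypothesis}~\cite{IP} states that, for some $\eta_0>0$, $3$-SAT on~$\nu$ variables cannot be solved in time $\bigO(2^{\eta_0\nu})$.
It implies $\Ptime\neq\bP$, as one sees by padding a formula to length $2^{\lceil\sqrt\nu\rceil}$.

\begin{definition}
  The problem \textsc{Missing Face} is to decide, given $(A,b)$ and a list~$\Li$ of non-empty bounded faces of~$P$, whether~$P$ has a non-empty bounded face not in~$\Li$.
\end{definition}

The validity of an instance can be checked in polynomial time.

\section{The algorithm}
\label{sec:algorithm}

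The following algorithm extends a list of bounded faces by one face.
Starting from the empty list and calling it until it reports completeness, one obtains~$\B(P)$.

\bigskip

\noindent Algorithm \textbf{NextFace}

\smallskip
\noindent\textbf{INPUT}
\begin{itemize}
  \item $(A,b)$ -- inequalities of~$P$
  \item $\Li$ -- list of non-empty bounded faces of~$P$
\end{itemize}
\textbf{PROCEDURE}
\begin{enumerate}[label={\arabic*.},ref={\arabic*}]
  \item Let~$V$ be the set of vertices that are members of~$\Li$.
  \item\label{step:join} For all $F\in\Li$ and $v\in V$: if $F\vee v$ is bounded and not in~$\Li$, \textbf{return} $F\vee v$.
  \item\label{step:guess} For all $J\subseteq[m]$ with $2^{|J|}\leq|\Li|+1$: if $P_J\neq\emptyset$ and $w(J)\notin V$, \textbf{return} $w(J)$.
  \item \textbf{return} ``complete''.
\end{enumerate}

\bigskip

We look at two examples first.
The second shows that the bound in step~\ref{step:guess} cannot be lowered.

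\begin{example}[Path]
\label{ex:path}
  Let $P\subset\R^2$ have the slacks $x_1$, $x_2$, $2x_1+x_2-3$ and $x_1+2x_2-3$, in this order.
  Its vertices are $v_1=(0,3)$, $v_2=(1,1)$ and $v_3=(3,0)$.
  Successive calls return
  \begin{itemize}
    \item $v_1=w(\emptyset)$, then $v_3=w(\{2\})$,
    \item $v_2=w(\{4\})$, as $v_1\vee v_3=P$ is unbounded,
    \item the edges $v_1\vee v_2$ and $v_2\vee v_3$, and then ``complete''.
  \end{itemize}
\end{example}

\begin{example}[Simplex]
  Let~$P$ be a $d$-simplex given by its $d+1$ facets, let~$w$ be its greatest vertex, and let~$\Li$ consist of the $2^d-1$ non-empty faces avoiding~$w$.
  Then $w=w(J)$ only for the set $J=T(w)$, which has~$d$ elements.
\end{example}

\subsection{Correctness of the algorithm}

The idea of finding the vertices as optima over faces cut out by few inequalities, and of bounding the number of these inequalities through the Euler characteristic, is due to Eppstein and L\"offler~\cite{EL}.
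We need a version in which the bound depends only on the faces found so far.
For a set~$V$ of vertices, let~$\B_V$ be the set of bounded faces, including the empty one, all of whose vertices lie in~$V$.

\begin{lemma}
\label{lem:witness}
  If some vertex of~$P$ is not in~$V$, then there is a set $J\subseteq[m]$ with $P_J\neq\emptyset$, $w(J)\notin V$ and $2^{|J|}\leq|\B_V|$.
\end{lemma}

\begin{proof}
  Let~$w$ be the least vertex outside~$V$.
  As $w=w(T(w))$, there is an inclusion-minimal set~$J$ with $w=w(J)$.
  Choose~$\gamma$ slightly below~$c(w)$, so that it is not the value at a vertex and the vertices in $\{c<\gamma\}$ are exactly those preceding~$w$.
  Let~$\mathcal{K}$ be the set of non-empty faces of~$P$ contained in $\{c<\gamma\}$.
  These are bounded, and $\mathcal{K}\subseteq\B_V\setminus\{\emptyset\}$ by the choice of~$w$.
  For $I\subseteq J$, set
  \[
    \chi(I)=\sum_{F\in\mathcal{K},\ T(F)\supseteq I}(-1)^{\dim F},\qquad
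    e(I)=\sum_{F\in\mathcal{K},\ T(F)\cap J=I}(-1)^{\dim F}.
  \]
  No vertex of~$P_J$ precedes~$w$, so $\chi(J)=0$.
  For $I\subsetneq J$, we have $w\in P_I$ and $w(I)\neq w$, hence $w(I)\prec w$.
  Lemma~\ref{lem:contractible} applied to~$P_I$ gives $\chi(I)=1$.
  By inclusion-exclusion, every $I\subsetneq J$ satisfies
  \[
    e(I)=\sum_{I\subseteq I'\subseteq J}(-1)^{|I'\setminus I|}\chi(I')=-(-1)^{|J\setminus I|}\neq0.
  \]
  Every proper subset of~$J$ is thus of the form $T(F)\cap J$ with $F\in\mathcal{K}$, and $|\mathcal{K}|\geq2^{|J|}-1$.
\end{proof}

\begin{theorem}
\label{thm:correct}
  The algorithm \emph{\textbf{NextFace}} returns a non-empty bounded face not in~$\Li$ if there is one, and ``complete'' otherwise.
\end{theorem}

\begin{proof}
  Any returned face is bounded and not in~$\Li$.
  Suppose that the algorithm returns ``complete''.
  Let $G\in\B_V$ have the vertices $v_1,\dots,v_p$ with $p\geq1$.
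  The faces $v_1\vee\dots\vee v_i$ lie in~$G$ and are therefore bounded.
  Since step~\ref{step:join} returned nothing, they all belong to~$\Li$ by induction on~$i$.
  Hence $\B_V\subseteq\Li\cup\{\emptyset\}$, and in particular $|\B_V|\leq|\Li|+1$.
  Since step~\ref{step:guess} returned nothing, Lemma~\ref{lem:witness} shows that~$V$ contains all vertices.
  Thus $\B(P)=\B_V=\Li\cup\{\emptyset\}$.
\end{proof}

\subsection{Theoretical runtime}

Only the search for~$J$ in step~\ref{step:guess} takes more than polynomial time.

\begin{corollary}
\label{cor:upper}
  The following hold.
  \begin{enumerate}
    \item\label{it:quasi} $\B(P)$ can be computed in time $(m+1)^{\log\varphi}\cdot N^{\bigO(1)}\leq N^{\bigO(\log N)}$.
    \item\label{it:member} \textsc{Missing Face} belongs to~$\bP$.
    \item\label{it:search} If $\Ptime=\bP$, then \emph{\textbf{NextFace}} can be implemented in polynomial time.
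  \end{enumerate}
\end{corollary}

\begin{proof}
  There are~$\varphi$ calls, each considering at most $(m+1)^{\log\varphi}$ sets~$J$.
  This proves~\ref{it:quasi}.
  A set~$J$ in step~\ref{step:guess} can be written with $\lfloor\log(|\Li|+1)\rfloor\cdot\lceil\log(m+1)\rceil$ bits and tested in polynomial time, which proves~\ref{it:member}.
  For the same reason, deciding whether a given set~$J_0$ is contained in a set~$J$ that succeeds in step~\ref{step:guess} is a problem in~$\bP$.
  If it lies in~$\Ptime$, we find a successful set by enlarging $J_0=\emptyset$ one element at a time.
  This proves~\ref{it:search}.
\end{proof}

\section{Optimality of the algorithm}
\label{sec:hardness}

We now construct a polyhedron that is fibered over a cone, with every non-empty fiber a simplex.
If a given circuit is unsatisfiable, the fibers never shrink as one moves away from the apex, and the fiber over the apex is the entire bounded complex.
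A satisfying input, on the other hand, yields a ray along which the fibers shrink to a point.

\medskip

Let~$\Gamma$ be a boolean circuit whose input consists of $k\geq1$ blocks of $\ell\geq1$ bits each.
We may assume that it has $g\geq2$ gates, that all of them are binary \textsc{nand} gates, and that the last one in a topological order is the output.
By a \emph{wire} we mean an input bit or a gate.

\begin{definition}
  The cone~$C(\Gamma)$ has a variable~$t$, variables~$y_{j,a}$ for $j\in[k]$ and $a\in\{0,1\}^\ell$, and a variable~$z_u$ for every wire~$u$.
  It is given by
  \begin{alignat*}{2}
    &t\geq0,\quad y_{j,a}\geq0,\quad \textstyle\sum_a y_{j,a}=t &\qquad&\text{for all }j\text{ and }a,\\
    &z_u=\textstyle\sum_a a_i\,y_{j,a} &&\text{if $u$ is bit~$i$ of block~$j$},\\
    &\max(t-z_u,\,t-z_v)\leq z_o\leq\min(t,\,2t-z_u-z_v) &&\text{if $o$ is a gate with inputs~$u,v$},\\
    &z_o=t &&\text{if $o$ is the output}.
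  \end{alignat*}
  With $\varepsilon=2^{-g}$, the polyhedron~$P(\Gamma)$ consists of all $(x,t,y,z)\in\R^k\times C(\Gamma)$ such that
  \[
    x_j\geq y_{j,a}\quad\text{for all }j\text{ and }a,
    \qquad\qquad
    x_1+\dots+x_k=1+(k-\varepsilon)\,t.
  \]
\end{definition}

The constraints for the gates are the usual simulation of a circuit by a linear program, compare~\cite{DLR}.
The description of~$P(\Gamma)$ can be written down in time polynomial in~$k$, $2^\ell$ and~$g$.
By induction over the wires, we have $0\leq z_u\leq t$.
Hence~$P(\Gamma)$ lies in the non-negative orthant and is pointed, and its face $t=0$ is the $(k-1)$-simplex
\[
  \Delta=\{(x,0,0,0)\mid x\geq0,\ x_1+\dots+x_k=1\}.
\]
For a point of~$C(\Gamma)$, we set
\[
  \mu_j=\max_a y_{j,a},\qquad \delta=\sum_{j=1}^k(t-\mu_j)\geq0.
\]

\begin{lemma}
\label{lem:rounding}
  Let $(t,y,z)\in C(\Gamma)$, and choose an input $\alpha=(\alpha_1,\dots,\alpha_k)$ with $y_{j,\alpha_j}=\mu_j$ for all~$j$.
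  Let $\zeta_u\in\{0,1\}$ be the value of the wire~$u$ on this input.
  Then $|z_u-t\zeta_u|\leq2^g\delta$ for all wires~$u$.
\end{lemma}

\begin{proof}
  Write $e_u=|z_u-t\zeta_u|$.
  If~$u$ is a bit of block~$j$, then $e_u\leq\sum_{a\neq\alpha_j}y_{j,a}=t-\mu_j\leq\delta$.
  Let~$o$ be a gate with inputs~$u$ and~$v$.
  If $\zeta_u=0$, then $\zeta_o=1$ and $t-e_u\leq z_o\leq t$, and likewise if $\zeta_v=0$.
  If $\zeta_u=\zeta_v=1$, then $\zeta_o=0$ and $0\leq z_o\leq e_u+e_v$.
  In each case $e_o\leq e_u+e_v$, so the error at the $h$-th gate is at most~$2^h\delta$.
\end{proof}

\begin{proposition}
\label{prop:dichotomy}
  The bounded complex of~$P(\Gamma)$ satisfies the following.
  \begin{enumerate}
    \item If~$\Gamma$ is unsatisfiable, it consists of the~$2^k$ faces of~$\Delta$.
    \item If~$\Gamma$ is satisfiable, it contains a $k$-simplex.
  \end{enumerate}
\end{proposition}

\begin{proof}
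  Suppose that~$\Gamma$ is unsatisfiable, and let $p=(x,t,y,z)\in P(\Gamma)$ with $t>0$.
  At the output~$o$ we have $z_o=t$ and $\zeta_o=0$, so Lemma~\ref{lem:rounding} gives $\delta\geq\varepsilon t$.
  Therefore
  \[
    \sigma:=\sum_{j=1}^k(x_j-\mu_j)=1+(k-\varepsilon)t-(kt-\delta)=1+\delta-\varepsilon t\geq1.
  \]
  The point $q=\big((x-\mu)/\sigma,0,0,0\big)$ lies in~$\Delta$.
  Write $p-q=(x',t,y,z)$.
  Then
  \[
    x'_j=\mu_j+(1-1/\sigma)(x_j-\mu_j)\geq\mu_j,\qquad x'_1+\dots+x'_k=(k-\varepsilon)t,
  \]
  so $p-q$ is a non-zero vector in the recession cone of~$P(\Gamma)$.
  Thus~$p$ lies in the relative interior of the ray $q+\R_{\geq0}(p-q)\subseteq P(\Gamma)$, and every face containing~$p$ contains this ray.
  It follows that all bounded faces lie in~$\Delta$.

  Now suppose that~$\Gamma$ accepts~$\alpha$, and let~$\zeta$ be the corresponding values of the wires.
  Consider the face of~$P(\Gamma)$ on which $y_{j,a}=0$ whenever $a\neq\alpha_j$.
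  On this face $y_{j,\alpha_j}=t$ and $\delta=0$, and Lemma~\ref{lem:rounding} gives $z=t\zeta$.
  Conversely, these values of~$y$ and~$z$ define a point of~$C(\Gamma)$ for every $t\geq0$.
  In the coordinates~$t$ and $\xi_j=x_j-t$, the face is therefore
  \[
    \{(\xi,t)\in\R^{k+1}\mid\xi\geq0,\ t\geq0,\ \xi_1+\dots+\xi_k+\varepsilon t=1\},
  \]
  which is a $k$-simplex.
\end{proof}

The polyhedron thus searches through $2^{k\ell}$ inputs, while its description has size polynomial in~$k$, $2^\ell$ and~$g$ and, in the unsatisfiable case, it has only~$2^k$ bounded faces.
This matches the witnesses of Lemma~\ref{lem:witness} and gives our main result.

\begin{theorem}
\label{thm:main}
  \textsc{Missing Face} is $\bP$-complete under polynomial-time many-one reductions.
  Moreover, the following are equivalent for pointed polyhedra given by rational inequalities:
  \begin{enumerate}
    \item\label{it:collapse} $\Ptime=\bP$,
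    \item\label{it:incremental} a list of bounded faces can be extended, or recognized as complete, in polynomial time,
    \item\label{it:total} $\B(P)$ can be computed in polynomial total time,
    \item\label{it:vertices} the vertices of~$P$ can be listed in time polynomial in $\size+\varphi$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Membership in~$\bP$ is Corollary~\ref{cor:upper}\ref{it:member}.
  Let $\Lambda\in\bP$, let~$\omega$ be a word, and let~$\kappa$, $R$ and~$r$ be as in Definition~\ref{def:beta}.
  In polynomial time, we construct a circuit~$\Gamma$ computing $\alpha\mapsto R(\omega,\alpha)$, and we split its input into $k=r$ blocks of $\ell=\kappa r$ bits.
  Both~$2^k$ and~$2^\ell$ are polynomial in~$|\omega|$.
  We can thus write down, in polynomial time, the inequalities $(A,b)$ of~$P(\Gamma)$ and the list of non-empty faces of~$\Delta$.
  By Proposition~\ref{prop:dichotomy}, this list misses a face if and only if $\omega\in\Lambda$.

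  The implication \ref{it:collapse}~$\Rightarrow$~\ref{it:incremental} is Corollary~\ref{cor:upper}\ref{it:search}, and \ref{it:incremental}~$\Rightarrow$~\ref{it:total}~$\Rightarrow$~\ref{it:vertices} are immediate.
  Assume~\ref{it:vertices}, with the runtime bounded by the polynomial~$f$.
  Given~$\Lambda$ and~$\omega$, run the algorithm on the above~$P(\Gamma)$ for $f(\size+2^k)$ steps.
  If $\omega\notin\Lambda$, then $\varphi=2^k$, and the algorithm stops in time with exactly~$k$ vertices.
  If $\omega\in\Lambda$, then it either does not stop in time or lists more than~$k$ vertices.
  Hence $\Lambda\in\Ptime$, which proves~\ref{it:collapse}.
\end{proof}

\begin{remark}
  The hardness does not stem from large coefficients.
  One may replace~$kt$ by $\sum_{j,a}y_{j,a}$, and~$\varepsilon t$ by a variable~$t_g$, where $t_0=t$, $t_{h-1}=t_h+t_h'$ and $t_h=t_h'$ for $h\in[g]$.
  Further copies of variables remove the coefficients~$2$.
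  The result is an affinely isomorphic polyhedron for which all entries of~$A$ and~$b$ lie in $\{0,\pm1\}$.
\end{remark}

\subsection{Variants of the lower bound}
\label{sec:variants}

Other choices of~$k$ and~$\ell$ lead to further consequences.
The first is that the exponent in Corollary~\ref{cor:upper}\ref{it:quasi} has the correct order.

\begin{corollary}
\label{cor:eth}
  Under the exponential time hypothesis, there is an $\eta>0$ such that~$\B(P)$ cannot be computed in time $\bigO(N^{\eta\log N})$.
\end{corollary}

\begin{proof}
  A $3$-SAT formula on~$\nu$ variables gives a circuit~$\Gamma$ with $\bigO(\nu^3)$ gates and $k=\ell=\lceil\sqrt\nu\rceil$.
  For~$P(\Gamma)$, we have $\size+2^k\leq2^{K\sqrt\nu}$ with an absolute constant~$K$.
  Running the algorithm with a time limit as in the previous proof decides satisfiability in time $2^{\eta K^2\nu+\bigO(\sqrt\nu)}$.
  This contradicts the hypothesis if $\eta K^2<\eta_0$.
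\end{proof}

We refer to~\cite{DF} for the parameterized class $\WP\supseteq\mathsf{W[1]}$.
Its defining problem is to decide whether a circuit accepts an input with exactly~$k$ ones.

\begin{corollary}
\label{cor:dimension}
  Deciding whether~$P$ has a bounded face of dimension~$k$ is $\NP$-complete, and it is $\WP$-hard with respect to the parameter~$k$.
  Unless $\Ptime=\NP$, the maximal bounded faces cannot be listed in time polynomial in~$\size$ and their number.
\end{corollary}

\begin{proof}
  A bounded $k$-face~$F$ is certified by~$T(F)$, so the problem is in~$\NP$.
  By Proposition~\ref{prop:dichotomy}, $P(\Gamma)$ has such a face if and only if~$\Gamma$ is satisfiable, and $\ell=1$ gives $\NP$-hardness.
  For a circuit with~$\nu$ inputs, describe an input with~$k$ ones by its~$k$ positions, using $\ell=\lceil\log(\nu+1)\rceil$ bits for each.
  Adding gates that decode the positions and check that they are valid and distinct gives $\WP$-hardness.
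  For the last claim, take $\ell=1$ again.
  Then~$\Gamma$ is unsatisfiable if and only if~$\Delta$ is the only maximal bounded face, and we use a time limit as before.
\end{proof}

Finally, call a polyhedron an \emph{envelope} if it is the epigraph of the maximum of finitely many affine functions.
The bounded complexes of pointed envelopes are the tight spans of regular subdivisions, whose faces are dual to the interior cells of the subdivision, see~\cite{HJ}.

\begin{corollary}
  Theorem~\ref{thm:main} and Corollaries~\ref{cor:eth} and~\ref{cor:dimension} remain true if the input is restricted to pointed envelopes.
  In particular, they hold for unbounded full-dimensional polyhedra.
\end{corollary}

\begin{proof}
  It suffices to bring~$P(\Gamma)$ into this form.
  The cone~$C(\Gamma)$ contains the point with $t=1$, with all $y_{j,a}=2^{-\ell}$, and with $z_u=\frac12$ for all wires except the output.
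  There, $\delta\geq\frac12>\varepsilon t$.
  By continuity, some point $(t,y,z)$ in the relative interior of~$C(\Gamma)$ also satisfies $\delta>\varepsilon t$.
  Setting $x_j=\mu_j+(\delta-\varepsilon t)/k$ gives a recession direction of~$P(\Gamma)$ with $x_j>y_{j,a}$ for all~$j$ and~$a$.
  An inequality of~$C(\Gamma)$ that is tight at a relative interior point is tight on all of~$P(\Gamma)$.
  Hence every slack that does not vanish on~$P(\Gamma)$ strictly increases in this direction.

  By linear programming, we find the affine hull of~$P(\Gamma)$ and a rational direction with this property.
  Choose coordinates on the affine hull in which this direction is the last unit vector.
  Every remaining inequality then bounds the last coordinate from below by an affine function of the others.
\end{proof}

\section{The bounded complex from vertex-facet incidences}
\label{sec:incidences}

In this section, $P$ has dimension at least one and~$n$ vertices, and we are only given the vertex sets of its facets.
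We denote the sum of their cardinalities by~$\iota$.
Both~$n$ and the number of facets are at most~$\iota$.
M.~Joswig, V.~Kaibel, M.~E.~Pfetsch and G.~M.~Ziegler~\cite{JKPZ} showed that these data determine~$\B(P)$, and the algorithm in~\cite[Section~3.2]{HJP} computes it in time $\bigO(n^3\varphi^2+n^2\iota\varphi)$.

\medskip

Call a set of vertices \emph{closed} if it is the vertex set of a face, bounded or not.
The \emph{closure} of a non-empty set~$S$ is the smallest closed set containing it.
It consists of the vertices lying on all facets that contain~$S$.
We identify each bounded face with its vertex set.
Since faces intersect in faces, the closed subsets of a bounded face are exactly its faces.

\medskip

As in the algorithm of V.~Kaibel and M.~E.~Pfetsch~\cite{KP}, we move upwards along the cover relations of the poset of closed sets.
We keep a closed set if the faces found directly below it satisfy the diamond property.

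\bigskip

\noindent Algorithm \textbf{BoundedFaces}

\smallskip
\noindent\textbf{INPUT}
\begin{itemize}
  \item the vertex sets of the facets of~$P$
\end{itemize}
\textbf{PROCEDURE}
\begin{enumerate}[label={\arabic*.},ref={\arabic*}]
  \item Let \code{level} be the set of all singletons~$H$, each with $\code{facets}(H)=\{\emptyset\}$.
  \item\label{step:out} If \code{level} is empty, stop. Otherwise \textbf{output} all $H\in\code{level}$ with $\code{facets}(H)$.
  \item\label{step:covers} For every closed set~$G$ covering some member of \code{level}, let $\code{below}(G)$ be the set of members of \code{level} covered by~$G$.
  \item\label{step:test} Accept~$G$ if every set that occurs in some $\code{facets}(H)$ with $H\in\code{below}(G)$ occurs for exactly two such~$H$. In this case, set $\code{facets}(G)=\code{below}(G)$.
  \item Replace \code{level} by the accepted sets and go to step~\ref{step:out}.
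\end{enumerate}

\begin{example}[Path]
  The facets in Example~\ref{ex:path} have the vertex sets $\{1\}$, $\{1,2\}$, $\{2,3\}$ and~$\{3\}$.
  The first round accepts $\{1,2\}$ and $\{2,3\}$.
  The second round rejects $\{1,2,3\}$, because~$\{1\}$ occurs only once.
\end{example}

\begin{example}[Triangle times a ray]
  The facets have the vertex sets $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ and $\{1,2,3\}$.
  The first round accepts the three edges.
  The second round accepts $\{1,2,3\}$, because every singleton occurs twice.
\end{example}

\subsection{Correctness and theoretical runtime}

\begin{theorem}
\label{thm:incidences}
  The algorithm \emph{\textbf{BoundedFaces}} computes the Hasse diagram of~$\B(P)$ in time $\bigO(n\cdot\iota\cdot\varphi)$.
\end{theorem}

\begin{proof}
  We show by induction on~$d\geq0$ that, after~$d$ rounds, \code{level} consists of the bounded $d$-faces, and that $\code{facets}(H)$ is the set of facets of~$H$.
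  This is clear for $d=0$.
  Assume it for~$d$.

  If~$G$ is a bounded $(d+1)$-face, then $\code{below}(G)$ is the set of its facets.
  Every $(d-1)$-face of the polytope~$G$ lies in exactly two of them, so~$G$ is accepted.

  Conversely, let~$G$ be accepted, and let~$Q$ be a face with vertex set~$G$.
  The members of $\code{below}(G)$ are bounded $d$-faces of~$Q$.
  By step~\ref{step:test}, their sum is a non-zero cycle in the augmented cellular chain complex of~$\B(Q)$ over~$\mathbb{Z}/2\mathbb{Z}$.
  By Lemma~\ref{lem:contractible}, this cycle is a boundary.
  Hence some $H\in\code{below}(G)$ is a facet of a bounded $(d+1)$-face~$G'$ of~$Q$.
  We have $H\subsetneq G'\subseteq G$, and~$G$ covers~$H$ among the closed sets.
  Thus $G=G'$ is a bounded $(d+1)$-face.

  \smallskip

  It remains to bound the runtime.
  Step~\ref{step:covers} is carried out as in~\cite{KP}.
  For a bounded face~$H$, we compute the closures~$G_v$ of the sets $H\cup\{v\}$ with $v\notin H$, each in time~$\bigO(\iota)$.
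  The set~$G_v$ covers~$H$ if and only if $|G_u|=|G_v|$ for all $u\in G_v\setminus H$, so the covers are found in time $\bigO(n^2)$.
  Storing the covers in a binary trie of their incidence vectors, we locate each of them in time~$\bigO(n)$.
  As $n\leq\iota$, step~\ref{step:covers} takes time $\bigO(n\iota)$ per bounded face.

  For step~\ref{step:test}, we attach a counter to each face of the previous level and reset the used counters after testing a set~$G$.
  The total time is proportional to the number of triples $(F,H,G)$ with $F\in\code{facets}(H)$ and $H\in\code{below}(G)$.
  Here~$F$ is a bounded face, and every closed set has at most~$n$ upper covers.
  There are thus at most $n^2\varphi\leq n\iota\varphi$ such triples.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DS}
M.~Develin and B.~Sturmfels, \emph{Tropical convexity}, Doc. Math. \textbf{9} (2004), 1--27.

\bibitem{DT}
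J.~D\'iaz and J.~Tor\'an, \emph{Classes of bounded nondeterminism}, Math. Systems Theory \textbf{23} (1990), 21--32.

\bibitem{DLR}
D.~Dobkin, R.~J.~Lipton, and S.~Reiss, \emph{Linear programming is log-space hard for P}, Inform. Process. Lett. \textbf{8} (1979), 96--97.

\bibitem{DF}
R.~G.~Downey and M.~R.~Fellows, \emph{Parameterized complexity}, Springer, New York, 1999.

\bibitem{Dress}
A.~W.~M.~Dress, \emph{Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups: a note on combinatorial properties of metric spaces}, Adv. Math. \textbf{53} (1984), 321--402.

\bibitem{EL}
D.~Eppstein and M.~L\"offler, \emph{Bounds on the complexity of halfspace intersections when the bounded faces have small dimension}, Discrete Comput. Geom. \textbf{50} (2013), 1--21.

\bibitem{FLM}
K.~Fukuda, T.~M.~Liebling, and F.~Margot, \emph{Analysis of backtrack algorithms for listing all vertices and all faces of a convex polyhedron}, Comput. Geom. \textbf{8} (1997), 1--12.

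\bibitem{HJ}
S.~Herrmann and M.~Joswig, \emph{Splitting polytopes}, M\"unster J. Math. \textbf{1} (2008), 109--141.

\bibitem{HJP}
S.~Herrmann, M.~Joswig, and M.~E.~Pfetsch, \emph{Computing the bounded subcomplex of an unbounded polyhedron}, Comput. Geom. \textbf{46} (2013), 541--551, arXiv:1006.2767.

\bibitem{IP}
R.~Impagliazzo and R.~Paturi, \emph{On the complexity of $k$-SAT}, J. Comput. System Sci. \textbf{62} (2001), 367--375.

\bibitem{JKPZ}
M.~Joswig, V.~Kaibel, M.~E.~Pfetsch, and G.~M.~Ziegler, \emph{Vertex-facet incidences of unbounded polyhedra}, Adv. Geom. \textbf{1} (2001), 23--36.

\bibitem{KP}
V.~Kaibel and M.~E.~Pfetsch, \emph{Computing the face lattice of a polytope from its vertex-facet incidences}, Comput. Geom. \textbf{23} (2002), 281--290.

\bibitem{KBBEG}
L.~Khachiyan, E.~Boros, K.~Borys, K.~Elbassioni, and V.~Gurvich, \emph{Generating all vertices of a polyhedron is hard}, Discrete Comput. Geom. \textbf{39} (2008), 174--190.

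\bibitem{KF}
C.~M.~R.~Kintala and P.~C.~Fischer, \emph{Refining nondeterminism in relativized polynomial-time bounded computations}, SIAM J. Comput. \textbf{9} (1980), 46--53.

\end{thebibliography}

\end{document}
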